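\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\lfs}{\mathrm{lfs}}
\newcommand{\pow}{\mathrm{pow}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\eps}{\varepsilon}

\title{Hypersurface Reconstruction From $0.6$-Samples\\ in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We study how sparsely a closed surface may be sampled if its topology is to be recovered from the sample points alone. In the standard $\eps$-sampling model, the value $\eps=1/2$ was reported in 1998 to be sufficient in practice. The published guarantees in $\R^3$ require $\eps\le 0.1$ or less, and reconstruction is known to be ambiguous for $\eps=0.72$. We prove that $\eps=0.6$ suffices, for hypersurfaces of every dimension. Given a $0.6$-sample and nothing else, our algorithm outputs a polyhedral hypersurface that passes through the sample and is ambient isotopic to the unknown one. It runs in polynomial time in each fixed dimension. We also prove that, in any codimension, a $0.6$-sample determines the homotopy type of a closed submanifold of known dimension.

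\section{Introduction}

In surface reconstruction one is given a finite set $P$ of points on an unknown closed submanifold $M\subset\R^d$, and one looks for a shape with the topology of $M$. The usual hypothesis on $P$ is that of Amenta, Bern and Eppstein~\cite{ABE98,AB99}. The {\em medial axis} $\MA(M)$ is the closure of the set of points having at least two nearest points in $M$. The {\em local feature size} of $x\in M$ is $\lfs(x)=\dist(x,\MA(M))$. A finite set $P\subset M$ is an {\em $\eps$-sample} of $M$ if
$$\dist(x,P)\le\eps\,\lfs(x)\qquad\text{for all }x\in M.$$
Our subject is the range of $\eps$ for which reconstruction can be guaranteed.

\paragraph{Motivations}
An $\eps$-sample may be coarse where $M$ has no detail, and it may contain arbitrarily dense clusters anywhere. The number of points needed on a $k$-manifold scales like $\eps^{-k}$, so the constant matters. Amenta, Bern and Kamvysselis~\cite{ABK98} observed that $\eps=1/2$ is generally enough in experiments on surfaces, far beyond what could be proved. To our knowledge it has remained open whether {\em any} method is correct for all $1/2$-samples, and even whether two surfaces of different genus can have a $1/2$-sample in common.

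\paragraph{Previous work on curves}
The guaranteed value of $\eps$ went from $0.252$~\cite{ABE98} to $1/3$~\cite{DK99}, then to $0.47$~\cite{OMW16}, and finally to $0.66$ in the work of Bjerkevik~\cite{Bje22}. Bjerkevik also showed that a $0.72$-sample does not always determine the reconstruction, and he extended this negative result to hypersurfaces of all dimensions. His positive result is limited to curves, and he points out how much weaker the known results for surfaces are.

\paragraph{Previous work on surfaces and higher dimensional manifolds}
The first guarantee in $\R^3$ was for the crust~\cite{AB99}. The cocone algorithm~\cite{ACDL02} produces a homeomorphic surface for $\eps\le0.06$, the value quoted as the record in~\cite{Bje22}. The analysis of the power crust~\cite{ACK01} assumes that $\eps$ is at most $0.1$. Dey, Giesen, Ramos and Sadri~\cite{DGRS08} proved for $\eps<1/3$ that each critical point of the distance to $P$ is close to $M$ or to $\MA(M)$, but their reconstruction needs a much smaller $\eps$.

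In higher dimensions, the algorithms of~\cite{CDR05,BG14} require a very small $\eps$ and a sparsity condition on $P$. Dey, Dong and Wang~\cite{DDW15} recover homology without sparsity, for sufficiently small $\eps$. Chazal and Lieutier~\cite{CL08} use balls whose radii depend on the local feature size. Another line of work~\cite{NSW08,A+24} measures the density against the reach $\min_M\lfs$, which is a stronger hypothesis.

\paragraph{Reconstruction compared to meshing}
The restricted Delaunay triangulation of an $\eps$-sample of a surface in $\R^3$ is now known to be homeomorphic to the surface for $\eps$ up to $0.634$. This is a theorem of Khoury~\cite{Kho26}, improving on Shewchuk~\cite{She26}. That triangulation is obtained by intersecting the Voronoi diagram of $P$ with $M$, so it takes the surface as an input, and the theorem does not compare two surfaces through the same sample. The two problems have different thresholds already in the plane: the restricted Delaunay graph is correct for all $\eps<1$ (see~\cite[Section 3.1]{Bje22}), while reconstruction fails at $0.72$.

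\paragraph{Methodology}
We start from the idea of Amini, Boissonnat and Memari~\cite{ABM10} for reconstruction from cross-sections. They classify each point of space by its nearest labelled datum. They show that the resulting object {\em separates} the inner part of the medial axis from the outer part, and they obtain topological conclusions by moving along the normals of the unknown shape. This approach needs no accurate estimate of the normals, which is fortunate, since the classical estimates are of little use at $\eps=0.6$.

Cross-sections come with inside and outside labels, and a point sample does not. Our task is to manufacture labelled data for which separation holds. The data will be weighted points, compared through the power distance as in the power crust~\cite{ACK01}. The principle that inner and outer empty balls overlap only slightly also comes from~\cite{ACK01}.

\paragraph{Contributions}
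There are two new ingredients. The first is a test, carried out inside a single Voronoi cell, that every point of $M$ passes and every point of the medial axis fails. It plays the role of the cocone of~\cite{ACDL02}, but it quantifies over all possible normal spaces instead of estimating one. The second is a pruning rule: whenever an inner ball and an outer ball overlap too much, discard the smaller one. We show that the balls which represent the medial axis are never discarded.

\paragraph{Main theorem}
{\em Let $d\ge2$. All manifolds are compact, of class $C^2$, without boundary, and possibly disconnected.
\begin{itemize}
\item[(a)] There is an algorithm that, given only a $0.6$-sample $P$ of a hypersurface $M\subset\R^d$, outputs a polyhedron $\Sigma\supset P$ that is ambient isotopic to $M$. The isotopy fixes $P$ and $\MA(M)$, and it moves each $x\in M$ along its normal by at most $1.3\,\dist(x,P)$. For fixed $d$ and rational input, the running time is polynomial in the size of the input.
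\item[(b)] Let $1\le k\le d-1$. Two $k$-dimensional submanifolds of $\R^d$ that have a common $0.6$-sample are homotopy equivalent.
\end{itemize}}

In particular $1/2$-samples do suffice, and the admissible $\eps$ does not tend to zero with the dimension. We do not determine the exact threshold: for hypersurfaces of dimension at least two, the range $0.6<\eps<0.72$ stays open. For curves, the bound of~\cite{Bje22} remains the best one.

\paragraph{Organization of the paper}
Section~\ref{sec:description} defines the reconstructed object from two finite sets of sites, and proves the isotopy under two conditions on these sites. Section~\ref{sec:separation} presents the test, in any codimension, and proves (b). Section~\ref{sec:ensure} uses the test to compute sites that satisfy the two conditions, and completes the proof of (a). Appendix~\ref{sec:basics} collects standard facts on the medial axis.

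\section{Reconstruction Description}\label{sec:description}

\paragraph{Reconstruction problem}
Let $M\subset\R^d$ be a compact $C^2$ submanifold without boundary, of dimension $1\le k\le d-1$, and let $P$ be a $0.6$-sample of $M$. We write $\delta(z)=\dist(z,P)$. To avoid points at infinity we fix a closed cube $Q\supset M$ such that
\begin{equation}\label{eq:Q}
\dist(x,\partial Q)\ge\lfs(x)\qquad\text{for all }x\in M.
\end{equation}
For $p\in P$, let $V_p=\{z\in Q: |z-p|=\delta(z)\}$ be the Voronoi cell of $p$ in $Q$. It is a convex polytope.

\paragraph{Normal segments}
Put $A=(\MA(M)\cap Q)\cup\partial Q$. The sampling condition and (\ref{eq:Q}) give
\begin{equation}\label{eq:sample}
\delta(x)\le0.6\,|x-m|\qquad\text{for all }x\in M,\ m\in A.
\end{equation}
For a unit normal $v$ at $x\in M$, let $m(x,v)=x+r(x,v)\,v$ be the first point of $A$ on the ray from $x$ in direction $v$. We use the following facts (Appendix~\ref{sec:basics}).
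\begin{itemize}
\item[(N1)] The function $r$ is positive and continuous. The nearest point map $\pi:\R^d\setminus\MA(M)\to M$ is continuous.
\item[(N2)] Every $z\in Q\setminus M$ can be written $z=x+tv$ with $0<t\le r(x,v)$. If $t<r(x,v)$, this representation is the only one.
\item[(N3)] The open ball with center $m(x,v)$ and radius $r(x,v)$ misses $M$. Hence $\delta(m(x,v))\ge r(x,v)$, and $m(p,v)\in V_p$ for $p\in P$.
\end{itemize}

\subsection{Characterization of the reconstructed object}

In the rest of this section $k=d-1$. Let $\OO$ be the compact $d$-manifold bounded by $M$, and let $\nu(x)$ be its outer unit normal. We write $r_\pm(x)=r(x,\pm\nu(x))$ and $m_\pm(x)=m(x,\pm\nu(x))$. The set $A$ splits into an inner part $A_-=A\cap\OO$ and an outer part $A_+=A\setminus\OO$, and $m_\pm(x)\in A_\pm$.

For $c\in Q$, let $B_c$ be the closed ball with center $c$ and radius $\delta(c)$, and let
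$$\pow_c(y)=|y-c|^2-\delta(c)^2$$
be the power of $y$ with respect to it. For fixed $y$, this is an {\em affine} function of $c$ on each Voronoi cell:
\begin{equation}\label{eq:affine}
\pow_c(y)=|y|^2-|p|^2-2\langle y-p,c\rangle\qquad(c\in V_p).
\end{equation}

\begin{definition}[Reconstructed object]\rm
Let $C_-\subset\OO\setminus M$ and $C_+\subset Q\setminus\OO$ be finite nonempty sets, whose points are called the {\em inner} and the {\em outer sites}. Put $G_\pm(y)=\min_{c\in C_\pm}\pow_c(y)$ and $F=G_--G_+$. We define
$$\RR=\{y\in Q:F(y)\le0\},\qquad\Sigma=\{y\in Q:F(y)=0\}.$$
\end{definition}

So $\RR$ is the union of the cells of the inner sites in the power diagram of all sites, within $Q$. The set $\Sigma$ is the union of the faces shared by an inner cell and an outer cell. Both are polyhedra.

\subsection{Two conditions on the sites}

\begin{description}
\item[(C1) Covering Condition] For each sign, every point of $A_\pm$ is a convex combination of points of $C_\pm$ that lie in a common Voronoi cell $V_p$.
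\item[(C2) Overlap Condition] $|c-c'|^2>\delta(c)^2+\delta(c')^2$ for all $c\in C_-$ and $c'\in C_+$.
\end{description}

\begin{lemma}\label{lem:transfer}
Assume (C1) and (C2), and let $m\in A_\pm$. Then $G_\pm\le\pow_m$ everywhere, and $\pow_{c'}(m)>\delta(m)^2$ for every site $c'\in C_\mp$.
\end{lemma}
\begin{proof}
By (C1) and (\ref{eq:affine}), the function $\pow_m$ is a convex combination of functions $\pow_c$ with $c\in C_\pm$. This gives the first claim. Condition (C2) reads $\pow_c(c')>\delta(c')^2$. Averaging, we get $\pow_m(c')>\delta(c')^2$, which is the second claim rearranged.
\end{proof}

\subsection{Topological guarantees implied by the two conditions}

The two conditions force $\Sigma$ to separate $A_-$ from $A_+$, as in~\cite{ABM10}. They also force it to cross each normal segment only once.

\begin{proposition}\label{prop:once}
Assume (C1) and (C2), and let $x\in M$. The function $t\mapsto F(x+t\nu(x))$ is negative at $-r_-(x)$, positive at $r_+(x)$, and has exactly one zero $h(x)$ between these values.
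\end{proposition}
\begin{proof}
We drop $x$ from the notation. For $c\in Q$, the function
$$g_c(t)=\pow_c(x+t\nu)-t^2=\pow_c(x)-2t\langle c-x,\nu\rangle$$
is affine in $t$. Put $g_\pm=\min_{c\in C_\pm}g_c$, so that $F(x+t\nu)=g_-(t)-g_+(t)$. We apply Lemma~\ref{lem:transfer} to $m_\pm$ and use $\delta(m_\pm)\ge r_\pm$. Its first claim gives
\begin{equation}\label{eq:upper}
g_+(t)\le-2t\,r_+,\qquad g_-(t)\le2t\,r_-\qquad\text{for all }t,
\end{equation}
and its second claim gives
\begin{equation}\label{eq:ends}
g_c(r_+)>0\quad(c\in C_-),\qquad g_{c'}(-r_-)>0\quad(c'\in C_+).
\end{equation}
Hence $g_-(r_+)>0>g_+(r_+)$ and $g_+(-r_-)>0>g_-(-r_-)$. These are the stated signs.

Let $t\in(-r_-,r_+)$ be a zero. By (\ref{eq:upper}), the common value $g_-(t)=g_+(t)$ is at most $0$. By (\ref{eq:ends}), each $g_c$ with $c\in C_-$ that attains the minimum at $t$ has positive slope, and each $g_{c'}$ with $c'\in C_+$ that attains the minimum at $t$ has negative slope. So $g_--g_+$ is strictly increasing near each of its zeros. A continuous function on an interval with this property has at most one zero.
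\end{proof}

\begin{theorem}[Main Theorem-Part I]\label{th:isotopy}
Under (C1) and (C2), an ambient isotopy of $\R^d$ takes $M$ to $\Sigma$ and $\OO$ to $\RR$. It fixes $\MA(M)$ and moves each $x\in M$ straight to $x+h(x)\nu(x)$.
\end{theorem}
\begin{proof}
The set $E=\{(x,t):x\in M,\ -r_-(x)\le t\le r_+(x)\}$ is compact by (N1). The graph of $h$ is closed in $E$, so $h$ is continuous. By (N2), the map $\Phi(x,t)=x+t\nu(x)$ sends $E$ onto $Q$, and the only points that it identifies are endpoints of fibers. The endpoints are mapped onto $A$.

For $s\in[0,1]$, let $\theta_s$ be the homeomorphism of $E$ that acts on the fiber of $x$ as follows. It fixes both endpoints, sends $0$ to $s\,h(x)$, and is affine on either side of $0$. Since $\Phi\times\mathrm{id}_{[0,1]}$ is a quotient map, $\theta_s$ descends to a continuous family of bijections of the compact set $Q$. These are homeomorphisms, and they fix $A\supset\partial Q$. We extend them by the identity outside $Q$. At time $1$, the set $\OO=\Phi(\{t\le0\})$ is sent to $\Phi(\{t\le h(x)\})$, which is $\RR$ by Proposition~\ref{prop:once}. Likewise $M$ is sent to $\Sigma$.
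\end{proof}

\section{Separating a Manifold From Its Medial Axis}\label{sec:separation}

In this section the codimension is arbitrary. We describe a set, depending only on $P$, $Q$ and $k$, that contains $M$ and avoids $A$. We write $\angle(a,b)\in[0,\pi]$ for the angle between two nonzero vectors.

\subsection{Flat points and remote points}

\begin{definition}[Flat point]\rm
A point $z\in V_p$ is {\em flat in $V_p$} if there is a linear subspace $N$ of dimension $d-k$ such that, for every unit vector $u\in N$,
\begin{itemize}
\item[(F1)] $|\langle z-p,u\rangle|\le0.3\,|z-p|$, and
\item[(F2)] the ray $\{p+tu:t\ge0\}$ contains a point $a\in V_p$ with $|a-z|\ge\frac53|z-p|$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:flat}
Every $y\in M\cap V_p$ is flat in $V_p$, with $N$ the normal space of $M$ at $p$.
\end{lemma}
\begin{proof}
This is clear for $y=p$. Otherwise translate and scale so that $p=0$ and $\delta(y)=|y|=1$. Let $u$ be a unit normal at $p$ and let $m=m(p,u)=ru$. Then $m\in V_p$, and $|y-m|\ge\frac53$ by (\ref{eq:sample}). This is (F2).

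Suppose that $\langle y,u\rangle>0.3$. By (N3) we have $|y-m|\ge r$, that is, $2r\langle y,u\rangle\le1$. So $r<\frac53$. The convex function $1-0.6\,r+r^2$ equals $1$ at $r=0$ and $\frac{25}9$ at $r=\frac53$. Hence $|y-m|^2<1-0.6\,r+r^2<\frac{25}9$, a contradiction. Applying this to $u$ and to $-u$ gives (F1).
\end{proof}

For the algorithm we need the test to reject a neighborhood of $A$, so we relax (\ref{eq:sample}) slightly.

\begin{definition}[Remote point]\rm
A point $z\in Q$ is {\em remote} if $\delta(x)\le0.61\,|x-z|$ for all $x\in M$.
\end{definition}

All points of $A$ are remote. No point $z$ of $M$ is remote: taking $x=z$ would give $z\in P$, and then $\delta(x)=|x-z|$ for all $x\in M$ close to $z$.

\subsection{Remote points are not flat}

The idea is as follows. If a remote point $z$ were flat, the points $a$ of (F2) would serve as relays, through which $z$ could be joined to all the points $m(p,v)$ without crossing $M$. For a hypersurface this would connect the inside to the outside.

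\begin{lemma}[Relay]\label{lem:relay}
Take $p\in P$ as the origin. Let $z\in V_p$ be remote, and let $m=m(p,v)$ for a unit normal $v$ at $p$. Let $a\in V_p$ satisfy
$$|a-z|=\tfrac53|z|,\qquad|\cos\angle(z,a)|\le0.3,\qquad\angle(z,a)+\angle(a,m)\le\pi.$$
Then the segments $[z,a]$ and $[a,m]$ do not meet $M$.
\end{lemma}
\begin{proof}
Scale so that $|z|=1$. Both segments lie in $V_p$, where $\delta(y)=|y|$. So a point $y$ of either segment with $|y|>0.61\,|y-z|$ cannot belong to $M$.

Put $\gamma=\angle(z,a)$ and $\kappa=\sqrt{0.91}>0.9539$. A ray from the origin that makes an angle $\psi$ with a unit vector $e$ leaves the ball of center $e$ and radius $\frac53$ at distance
\begin{equation}\label{eq:exit}
\cos\psi+\sqrt{\cos^2\psi+16/9}
\end{equation}
from the origin. This expression increases with $\cos\psi$. It equals $\frac{16}{15}$ for $\cos\psi=-0.3$, and $\frac53$ for $\cos\psi=0.3$. In particular $|a|\ge\frac{16}{15}$.

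\medskip\noindent{\bf The segment $[z,a]$.}
We know that $z\notin M$. Let $y=z+t(a-z)$ with $0<t\le1$. The distance from $y$ to the line $\R z$ is $t|a|\sin\gamma$, and $|y-z|=\frac53t$. Therefore
$$|y|\ \ge\ \tfrac{16}{15}\,\kappa\,t\ =\ 0.64\,\kappa\,|y-z|\ >\ 0.61\,|y-z|,$$
and $y\notin M$.

\medskip\noindent{\bf The segment $[a,m]$.}
Suppose that $y\in M\cap[a,m]$. Since $\angle(a,m)\le\pi-\gamma<\pi$, we have $y\ne0$. By Lemma~\ref{lem:flat}, $|\cos\angle(y,m)|\le0.3$. So $y$ and $m$ span a plane. We choose orthonormal coordinates in it such that $m=(-r,0)$ with $r>0$, and $y=(y_1,y_2)$ with $y_2>0$. Put $e=(1,0)$. We have $a=y+s(y-m)$ for some $s\ge0$, so $a$ lies in the same open half-plane as $y$.

Let $\psi_a=\angle(e,a)$ and $\psi_y=\angle(e,y)$. Then
$$\psi_a=\pi-\angle(a,m)\ge\gamma,\qquad\psi_y=\psi_a+\angle(a,y)\ge\gamma+\angle(a,y)\ge\angle(z,y).$$
This has two consequences. First, $0.3\ge\cos\gamma\ge\cos\psi_a\ge\cos\psi_y\ge-0.3$, so $a$ and $y$ lie in the sector
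$$\Gamma=\{w=(w_1,w_2):\ w_2\ge0,\ |w_1|\le0.3\,|w|\}.$$
Second, since $|e|=|z|$,
\begin{equation}\label{eq:unfold}
|a-e|\ge|a-z|=\tfrac53,\qquad|y-e|\ge|y-z|.
\end{equation}

Consider the linear form $\ell(w)=4w_2-3w_1$. The set $\Gamma\cap\{\ell\le4.8\}$ is the triangle with vertices $0$, $t_+(0.3,\kappa)$ and $t_-(-0.3,\kappa)$, where
$$t_+=\frac{4.8}{4\kappa-0.9}<\frac{4.8}{2.9}<\frac53,\qquad t_-=\frac{4.8}{4\kappa+0.9}<\frac{4.8}{4.7}<\frac{16}{15}.$$
By (\ref{eq:exit}), the three vertices lie in the open disk of center $e$ and radius $\frac53$, and so does the triangle. By (\ref{eq:unfold}), $a$ is not in this disk. Hence $\ell(a)>4.8$.

By (\ref{eq:sample}), $y_2\le|y|\le\frac35|y-m|$. The inequality $|y|<|y-m|$ also gives $y_1>-r/2$, so the first coordinate of $y-m$ is positive. That coordinate is therefore at least $\frac45|y-m|$, and $\ell(y-m)\le0$. It follows that
$$4.8<\ell(a)\le\ell(y)\le4|y|+0.9|y|,$$
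so $1<\frac{49}{48}|y|$. Using (\ref{eq:unfold}) and $y\in\Gamma$, we obtain
$$|y-z|^2\le|y-e|^2\le|y|^2+0.6\,|y|+1<\Bigl(1+0.6\cdot\tfrac{49}{48}+\bigl(\tfrac{49}{48}\bigr)^2\Bigr)|y|^2<2.66\,|y|^2.$$
Since $0.61^2\cdot2.66<1$, we get $|y|>0.61\,|y-z|$. This contradicts $y\in M$.
\end{proof}

\begin{theorem}[Separation]\label{th:separation}
A remote point of $V_p$ is not flat in $V_p$.
\end{theorem}
\begin{proof}
Suppose that $z\in V_p$ is remote, and flat with subspace $N$. Normalize so that $p=0$ and $|z|=1$. Let $S$ be the unit sphere of the normal space of $M$ at $p$, and let $S'$ be the unit sphere of $N$. Both have dimension $d-k-1$. For $u\in S'$, let $a(u)$ be the point where the ray from $0$ in direction $u$ leaves the ball of center $z$ and radius $\frac53$. It depends continuously on $u$, and it lies in $V_p$ by (F2) and convexity.

For $v\in S$ and $u\in S'$, the inequality $\angle(z,u)+\angle(u,v)\le\pi$ is equivalent to $\langle u,z+v\rangle\ge0$. When it holds, (F1) and Lemma~\ref{lem:relay} show that the path
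\begin{equation}\label{eq:path}
[m(p,v),a(u)]\cup[a(u),z]
\end{equation}
misses $M$. Missing $M$ is an open condition on $(v,u)$. By compactness there is $\eta>0$ such that the path misses $M$ whenever $\langle u,z+v\rangle\ge-\eta$.

Let $\Pi$ be the orthogonal projection onto $N$. The set $\{\Pi(z+v):v\in S\}$ has measure zero in $N$. Choose $w\in N$ outside this set with $|w|\le\eta$, and put
$$u(v)=\frac{\Pi(z+v)-w}{|\Pi(z+v)-w|}.$$
This is continuous in $v$, and $\langle u(v),z+v\rangle=|\Pi(z+v)-w|+\langle u(v),w\rangle\ge-\eta$.

Fix $0<\tau<\min_{v\in S}r(p,v)$. Move the point $\tau v$ along its normal to $m(p,v)$, and then along the path (\ref{eq:path}) with $u=u(v)$. This contracts the sphere $\tau S$ to the point $z$ inside $\R^d\setminus M$. On the other hand, $\tau S$ bounds a normal disk that meets $M$ only at $p$, and transversally. The disk and the contraction together form a map of the $(d-k)$-sphere into $\R^d$ whose intersection number with the closed manifold $M$ is $1$ modulo $2$. This is impossible, because that number is a homotopy invariant~\cite[Chapter 2]{GP74} and $\R^d$ is contractible.
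\end{proof}

\subsection{Guarantees in arbitrary codimension}

\begin{theorem}[Main Theorem-Part II]\label{th:codim}
Let $P$ be a $0.6$-sample of two $k$-dimensional submanifolds $M$ and $M'$ of $\R^d$. Then each of them misses the medial axis of the other, and the nearest point maps $M'\to M$ and $M\to M'$ are homotopy inverse to each other.
\end{theorem}
\begin{proof}
Choose $Q$ so that (\ref{eq:Q}) holds for both manifolds. Flatness then has the same meaning for both. By Lemma~\ref{lem:flat} applied to $M'$, each point of $M'$ is flat in its cell. By Theorem~\ref{th:separation} applied to $M$, it is not in $\MA(M)$. Symmetrically, $M\cap\MA(M')=\emptyset$. So the nearest point maps $\pi:M'\to M$ and $\pi':M\to M'$ are defined and continuous.

For $x\in M$ we have $|x-\pi'(x)|\le\delta(x)<\lfs(x)$, because $P\subset M'$. The segment $[x,\pi'(x)]$ thus misses $\MA(M)$, and $(x,t)\mapsto\pi\bigl((1-t)x+t\pi'(x)\bigr)$ is a homotopy from the identity of $M$ to $\pi\circ\pi'$. The same argument applies to $\pi'\circ\pi$.
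\end{proof}

\begin{remark}\rm
For surfaces in any $\R^d$, it follows that a $0.6$-sample determines the homeomorphism type. The dimensions have to be assumed equal. Indeed, one can draw a closed curve on a connected surface through the points of an $\eps$-sample, and add points of this curve until it is $\eps$-sampled too.
\end{remark}

\section{How to Ensure the Covering and Overlap Conditions?}\label{sec:ensure}

We return to $k=d-1$ and compute the sites from $P$ in three steps. We cut the Voronoi cells into small tiles and keep those without flat points. We label the kept tiles, starting from the outside. Finally we prune their vertices.

\subsection{First step: tiles}

Choose a number $D$ with $\diam(P)\le D\le2\,\diam(P)$, and let $Q$ be the axis-parallel cube of half-side $4D$ centered at a sample point. Let us check (\ref{eq:Q}). The largest ball in $\OO$ tangent to $M$ at $x$ has its center on $\MA(M)$, so $\lfs(x)\le\frac12\diam(M)$. The sampling condition then gives $\diam(M)\le D+0.6\,\diam(M)$, that is, $\diam(M)\le2.5D$. Hence $\dist(x,\partial Q)\ge1.5D\ge\lfs(x)$.

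Let $\sep(P)$ be the least distance between two sample points. Every $z$ with $|z-p|\le\frac13\sep(P)$ is flat in $V_p$. To see this, take a unit vector $u$ orthogonal to $z-p$, and use the points $p\pm\frac43|z-p|\,u$, which lie in $V_p$.

Let $\sigma$ be the largest power of two with $\sigma\sqrt d\le\frac13\sep(P)$. For $p\in P$ and each integer $i\ge0$ with $2^i\sigma\le5D$, subdivide the shell
$$\{z:\ 2^i\sigma\le\|z-p\|_\infty\le2^{i+1}\sigma\}$$
into closed cubes of side $2^i\sigma/(100d)$.

\begin{definition}[Clear tiles and clusters]\rm
A {\em tile of $V_p$} is a nonempty intersection of one of these cubes with $V_p$. It is {\em clear} if none of its points is flat in $V_p$. A {\em cluster} is a connected component of the union of the clear tiles of all cells.
\end{definition}

The tiles of $V_p$ cover all the points of $V_p$ that are not flat in it. Each tile $T$ is a convex polytope with $\diam(T)\le\delta(z)/100$ for all $z\in T$.

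\begin{lemma}\label{lem:tiles}
Clear tiles miss $M$. Every $m\in A\cap V_p$ lies in a clear tile of $V_p$ all of whose points are remote.
\end{lemma}
\begin{proof}
The first claim is Lemma~\ref{lem:flat}. By Theorem~\ref{th:separation}, $m$ is not flat in $V_p$, so it lies in a tile $T$ of $V_p$. Let $z\in T$ and $x\in M$. By (\ref{eq:sample}), $\delta(m)\le\delta(x)+|x-m|\le1.6\,|x-m|$. Thus
$$|x-z|\ge|x-m|-\delta(m)/100\ge0.984\,|x-m|.$$
Since $0.61\cdot0.984>0.6$, the point $z$ is remote. By Theorem~\ref{th:separation} again, $T$ is clear.
\end{proof}

Both remaining steps rest on the following property of remote points.

\begin{lemma}[Balls on opposite sides]\label{lem:balls}
Let $z$ be remote, and let $c\in Q$ be such that $[z,c]$ meets $M$.
\begin{itemize}
\item[$(i)$] The point $z$ is not in $B_c$.
\item[$(ii)$] Every $q\in B_z\cap B_c$ satisfies $\angle(q-z,c-z)\le\arcsin0.61<\pi/4$.
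\item[$(iii)$] If $\delta(c)\ge\delta(z)$, then $|z-c|^2>\delta(z)^2+\delta(c)^2$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $x\in M\cap[z,c]$; note that $x\ne z$. Let $q\in B_z\cap B_c$. The set of points $w$ with $|w-q|\le|w-p|$ for all $p\in P$ is convex. It contains $z$ and $c$, hence also $x$. So
$$|x-q|\le\delta(x)\le0.61\,|x-z|.$$
This excludes $q=z$, which proves $(i)$. It also puts $q$ in a ball centered at $x$ that is seen from $z$ under the half-angle $\arcsin0.61$, which proves $(ii)$.

Suppose that $(iii)$ fails. With $(i)$ we get $\delta(z)\le\delta(c)<|z-c|<\delta(z)+\delta(c)$, so the spheres $\partial B_z$ and $\partial B_c$ have a common point $q$. In the triangle $zqc$, the angle at $q$ is at most $\pi/2$, and the angle at $z$ is at least the angle at $c$. The angle at $z$ is then at least $\pi/4$, contrary to $(ii)$.
\end{proof}

\subsection{Second step: labels}

Call the components of $\R^d\setminus M$ {\em regions}. The {\em depth} of a region is the number of components of $M$ that enclose it, and $\Omega_j$ denotes the union of the regions of depth $j$. By the Jordan--Brouwer theorem, each component of $M$ borders exactly two regions, whose depths are consecutive. Each region of depth $j+1$ is separated from $\Omega_j$ by one such component. The interior of $\OO$ is the union of the $\Omega_j$ with $j$ odd. By Lemma~\ref{lem:tiles}, every cluster lies in a single region.

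\begin{lemma}\label{lem:regions}
$(i)$ For each region $\Omega$, the set $A\cap\Omega$ is connected, and the balls $B_m$ with $m\in A\cap\Omega$ cover $\Omega\cap Q$.

$(ii)$ Every component of $M$ contains a sample point. The only regions met by $V_p$ are the two that border the component of $p$.
\end{lemma}
\begin{proof}
$(i)$ Write $z\in\Omega\cap Q$ as $x+tv$ as in (N2), and send it to $m(x,v)$. This map is well defined by (N2), and it is continuous by (N1) and the compactness of the unit normal bundle. Its image is $A\cap\Omega$. The set $\Omega\cap Q$ is connected, being the image of $\Omega$ under the nearest point projection onto $Q$. So $A\cap\Omega$ is connected. Moreover $z\in B_{m(x,v)}$ by (N3).

$(ii)$ If $y\in M\cap V_p$, then $|y-p|<\lfs(y)$. So $\pi$ maps $[y,p]$ to a path in $M$, and $y$ lies in the component of $p$. Both claims follow, since the cells cover $M$ and are convex.
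\end{proof}

\paragraph{Labelling procedure}
Let $K_0$ be the cluster that contains $\partial Q$. Suppose that $K_0,\dots,K_j$ have been defined, each a union of clusters. By a {\em vertex of $K_i$} we mean a vertex of a clear tile contained in $K_i$. A vertex $c$ of a clear tile of $V_p$ is a {\em seed} if
\begin{itemize}
\item the cell $V_p$ meets $K_j$, and
\item $c\notin B_{c'}$ for every vertex $c'$ of $K_0,\dots,K_j$.
\end{itemize}
Let $K_{j+1}$ be the union of the clusters that contain a seed. The procedure stops when there is no seed.

\begin{proposition}\label{prop:labels}
For every $j$ we have $A\cap\Omega_j\subset K_j\subset\Omega_j$.
\end{proposition}
\begin{proof}
By Lemmas~\ref{lem:tiles} and~\ref{lem:regions}$(i)$, for each region $\Omega$ the set $A\cap\Omega$ lies in a single cluster, which is contained in $\Omega$. Since $\partial Q\subset A\cap\Omega_0$, this settles the case $j=0$. Assume the statement for $0,\dots,j$.

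Let $i\le j$. By (\ref{eq:affine}), the ball $B_m$ of any point $m$ of a tile is covered by the balls of the vertices of that tile. By Lemma~\ref{lem:regions}$(i)$, the balls of the vertices of $K_i$ therefore cover $\Omega_i\cap Q$. So a seed lies in none of $M,\Omega_0,\dots,\Omega_j$. Its cell meets $\Omega_j$, so by Lemma~\ref{lem:regions}$(ii)$ the seed lies in $\Omega_{j+1}$. Hence $K_{j+1}\subset\Omega_{j+1}$.

Conversely, let $\Omega$ be a region of depth $j+1$. Take a sample point $p$ on the component of $M$ that separates $\Omega$ from $\Omega_j$. Of the two points $m_\pm(p)\in A\cap V_p$, one lies in $\Omega_j$, so $V_p$ meets $K_j$. The other lies in $\Omega$, in a clear tile $T\subset\Omega$ of $V_p$ whose vertices are remote. The vertices of $K_0,\dots,K_j$ lie in regions other than $\Omega$. By Lemma~\ref{lem:balls}$(i)$, the vertices of $T$ are seeds. So $K_{j+1}$ contains the cluster of $T$, and with it $A\cap\Omega$.
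\end{proof}

\subsection{Third step: pruning}

Call a vertex of $K_j$ an {\em inner candidate} if $j$ is odd, and an {\em outer candidate} if $j$ is even. We apply the following rule to all candidates simultaneously.

\begin{center}
Discard $c$ if some candidate $c'$ of the other kind satisfies\\[1mm]
$\delta(c')\ge\delta(c)$ \ and \ $|c-c'|^2\le\delta(c)^2+\delta(c')^2$.
\end{center}

\noindent The remaining inner candidates form $C_-$, and the remaining outer candidates form $C_+$. The algorithm outputs the corresponding polyhedron $\Sigma$.

\begin{theorem}[Main Theorem-Part III]\label{th:ensure}
We have $C_-\subset\OO\setminus M$ and $C_+\subset Q\setminus\OO$, and these sets satisfy (C1) and (C2). For fixed $d$, the polyhedron $\Sigma$ is computed with a number of arithmetic operations that is polynomial in $n=|P|$ and $\log\Delta$, where $\Delta=2\,\diam(P)/\sep(P)$. For rational input, the running time is polynomial in the bit size.
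\end{theorem}
\begin{proof}
The inclusions follow from Proposition~\ref{prop:labels}. From each pair of candidates that violates (C2), the rule removes at least one member, so (C2) holds. A segment joining two candidates of different kinds meets $M$. By Lemma~\ref{lem:balls}$(iii)$, a remote candidate is thus never discarded. Now let $m\in A\cap\Omega_j$. By Lemma~\ref{lem:tiles} and Proposition~\ref{prop:labels}, $m$ lies in a clear tile contained in $K_j$ whose vertices are remote. These vertices are sites of the right kind, they lie in one Voronoi cell, and $m$ is in their convex hull. This is (C1).

Fix $d$. There are $O(n\log\Delta)$ tiles. Each is defined by $O(n)$ linear inequalities and has $O(n^d)$ vertices. The statement that a tile contains a flat point is an existential sentence in $2d+2$ real variables: the point $z$, a unit vector $u$ spanning $N$, and the parameters of the two points required by (F2). It involves $O(n)$ polynomials of degree at most $4$. Existential sentences over the reals with a fixed number of variables and bounded degree can be decided in polynomial time, both in the arithmetic model and in the bit model~\cite{Ren92}. The clusters, and the cells that they meet, are found by linear programming on pairs of polytopes. There are at most $n+1$ rounds of labelling, by Lemma~\ref{lem:regions}$(ii)$ and Proposition~\ref{prop:labels}. Labelling and pruning compare pairs of vertices, and a power diagram in fixed dimension is computed in polynomial time. Only the squares $\delta(c)^2$ are needed. For rational input we take $D$ to be a power of two; then $\log\Delta$ and the bit sizes of all sites and weights are polynomial in the size of the input.
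\end{proof}

\subsection{Distance between the two hypersurfaces}

\begin{theorem}[Main Theorem-Part IV]\label{th:distance}
Under (C1) and (C2), we have $|h(x)|\le1.3\,\delta(x)$ for all $x\in M$. In particular $P\subset\Sigma$.
\end{theorem}
\begin{proof}
We use the notation of Proposition~\ref{prop:once} and assume $h=h(x)\ge0$; the other case is symmetric. Let $c\in C_-$ attain the minimum $g_-(h)$. We saw that $g_c$ has positive slope, so $\langle c-x,\nu\rangle<0$. By (\ref{eq:upper}), $g_c(h)=g_+(h)\le-2h\,r_+$. This can be written
$$-\pow_c(x)\ \ge\ 2h\,\bigl(r_+-\langle c-x,\nu\rangle\bigr)\ =\ 2h\,\langle m_+-c,\nu\rangle\ \ge\ 0.$$
So $x\in B_c$, and $x\in B_{m_+}$ by (N3). Lemma~\ref{lem:balls}$(i)$ and $(ii)$, with $z=m_+$ and $q=x$, give
$$\langle m_+-c,\nu\rangle\ \ge\ \sqrt{1-0.61^2}\;|m_+-c|\ >\ 0.79\,\delta(c).$$
On the other hand, $0\le\delta(c)-|x-c|\le\delta(x)$ gives $-\pow_c(x)\le2\,\delta(x)\,\delta(c)$. Since $\delta(c)>0$, we conclude that $h\le\delta(x)/0.79\le1.3\,\delta(x)$.
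\end{proof}

Theorems~\ref{th:isotopy}, \ref{th:ensure} and~\ref{th:distance} prove part (a) of the main theorem, and Theorem~\ref{th:codim} proves part (b).

\subsection*{Conclusion}
A $0.6$-sample is enough to separate a manifold from its medial axis. This separation yields the homotopy type in every codimension, and a polynomial time isotopic reconstruction for hypersurfaces.

Several questions remain. The pruning argument works with any constant below $1/\sqrt2\approx0.707$ in place of $0.61$, so the obstacle to approaching $0.72$ is the test of Section~\ref{sec:separation}, which looks at one cell at a time. The number of tiles is far too large for practical use, and $\Sigma$ has vertices outside $P$; it would be good to have a fast variant, or one that outputs a subcomplex of the Delaunay triangulation. Finally, in codimension two or more our result is a uniqueness statement, and we give neither an efficient algorithm nor an isotopy.

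\appendix
\section{Medial Axis Basics}\label{sec:basics}

The facts below are classical, and we include the short arguments. For a unit normal $v$ at $x\in M$, the {\em cut distance} is
$$\rho(x,v)=\sup\{t\ge0:\ \dist(x+tv,M)=t\}.$$
It may be infinite. By the tubular neighborhood theorem it is bounded below by a positive constant. The balls of center $x+tv$ and radius $t$ are nested, and their boundaries meet only at $x$. So $x$ is a nearest point of $x+tv$ for $t\le\rho(x,v)$, and it is the only one for $t<\rho(x,v)$.

\begin{lemma}
The function $\rho$ is continuous with values in $(0,\infty]$, and $\MA(M)$ is the set of the points $x+\rho(x,v)v$ with $\rho(x,v)<\infty$.
\end{lemma}
\begin{proof}
The condition $\dist(x+tv,M)=t$ is closed, so $\rho$ is upper semicontinuous. If it were not lower semicontinuous, there would be $(x_i,v_i)\to(x,v)$ and $t$ with $\rho(x_i,v_i)<t<\rho(x,v)$. Let $y_i\ne x_i$ be a nearest point of $x_i+tv_i$. Then $y_i\to x$, since $x$ is the only nearest point of $x+tv$. So the normal exponential map is not injective in any neighborhood of $(x,tv)$. However, $x$ is also a nearest point of $x+t'v$ for some $t'>t$. If $W$ is the shape operator in direction $v$, then $I-t'W$ is positive semidefinite, and $I-tW$ is positive definite. The normal exponential map is therefore a local $C^1$ diffeomorphism at $(x,tv)$, a contradiction.

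The set of the points $x+\rho(x,v)v$ is closed, by continuity of $\rho$. It contains every point with two nearest points, and so it contains $\MA(M)$. Conversely, by~\cite[Theorem 4.8(6)]{Fed59}, a point $x+\rho(x,v)v$ with $0<\rho(x,v)<\infty$ is not interior to the set of points with a unique nearest point. Hence it lies in $\MA(M)$.
\end{proof}

It follows that $r(x,v)$ is the minimum of $\rho(x,v)$ and the time at which the ray leaves $Q$, so $r$ is positive and continuous. The continuity of $\pi$ follows from the compactness of $M$. This is (N1). Taking for $x$ a nearest point of $z$ gives (N2), and the inequality $r\le\rho$ gives (N3).

\end{document}
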